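\documentclass{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{flemma}[lemma]{Fundamental Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{convention}{Convention}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\HH}{\mathbf H}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Tor}{\mathrm{Tor}}
\newcommand{\lin}{\mathrm{lin}}

\title{Higher holonomies of an arbitrary singular leaf}
\author{Claude}
\date{Autonomous unpublished manuscript}

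\begin{document}
\maketitle

\begin{abstract}
Laurent-Gengoux and Ryvkin attached higher holonomies and a pointwise exact sequence to a locally closed leaf of a singular foliation, assuming a geometric resolution and a complete Ehresmann connection. We construct the higher holonomies and an exact sequence of germs for every leaf of every smooth singular foliation. We also compute them: the higher homotopy groups of the universal Lie $\infty$-algebroid split canonically, the original sequence splits accordingly, and near the leaf the holonomies of degree at least two are determined by the linear holonomy.
\end{abstract}

\tableofcontents

\section*{Introduction}

In a regular foliation, a loop in a leaf $L$ can be pushed to all nearby leaves exactly when its holonomy is trivial, and a sphere of dimension at least two can always be pushed. This requires no assumption on $L$. In a singular foliation $\F$, that is, an involutive and locally finitely generated sheaf of modules of vector fields on a manifold $M$, higher spheres may be obstructed as well.

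Laurent-Gengoux and Ryvkin \cite{LGR} measure these obstructions in the homotopy groups $\pi_n(\F,m)$ of the universal Lie $\infty$-algebroid of \cite{LLS}. Their main result \cite[Theorem 2.28]{LGR} has three hypotheses: $\F$ has a geometric resolution, $L$ is locally closed, and a neighborhood $p\colon M_L\to L$ carries a complete Ehresmann connection whose horizontal vector fields lie in $\F$. Let $\T$ be the foliation induced on $T=p^{-1}(\ell)$. The theorem provides morphisms $\Hol$ from $\pi_n(L,\ell)$ to the smooth sections of the group bundle $\pi_{n-1}(\T)$ such that, for each $m\in T$, the sequence
\begin{equation}\label{eq:old}
\cdots\to\pi_n(\T,m)\to\pi_n(\F|_{M_L},m)\to\pi_n(L,\ell)\xrightarrow{\Hol|_m}\pi_{n-1}(\T,m)\to\cdots
\end{equation}
is exact.

\begin{question}
What remains of this theorem without its hypotheses, and what are the groups and morphisms in \eqref{eq:old}?
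\end{question}

Partial answers are known. It is remarked in \cite{LGR} that without completeness the construction should be read on germs; for the first holonomy, see \cite[Proposition 1.8.24]{LLR}. It is proved in \cite{LGR} that $\Hol$ projects to morphisms $\Hol_{AS}$ built from the holonomy groupoid $\HH$ of Androulidakis and Skandalis \cite{AS}. Conversely, $\Hol$ is recovered there from $\Hol_{AS}$ when $\F$ comes from a Lie algebroid of minimal rank \cite[Corollary 2.40]{LGR}, a condition that can fail \cite{LLS}. On the formal neighborhood of a leaf there is a Levi theorem \cite{LGR2}, and Fischer and Laurent-Gengoux \cite{FLG} classify formal neighborhoods by means of principal bundles. These formal results do not see the nearby leaves.

We work in the smooth category. To any singular foliation we associate sheaves of groups $\varpi_n(\F)$, made of smooth families of leafwise spheres up to homotopy, and we prove that their stalks are the homotopy groups of the source fibers $\HH|_m$. When a geometric resolution exists, $\varpi_n(\F)$ is exactly the sheaf of smooth sections of $\pi_n(\F)$, and there is a canonical splitting (Theorem \ref{thm:split})
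\begin{equation}\label{eq:split}
\pi_n(\F,m)\;\cong\;\pi_n(\HH|_m)\oplus\Tor_{n-1}(\F,\R_m),\qquad n\ge2 .
\end{equation}
The first summand consists of the classes that extend to smooth sections near $m$. This leads to the following answer.

\begin{enumerate}
\item For \emph{every} leaf of \emph{every} singular foliation there is a canonical exact sequence
\begin{equation}\label{eq:new}
\cdots\to\varpi_n(\T)_\ell\to\varpi_n(\F)_\ell\to\pi_n(L,\ell)\xrightarrow{\Hol}\varpi_{n-1}(\T)_\ell\to\cdots,
\end{equation}
isomorphic to the homotopy sequence of the finite-dimensional principal bundle $\HH|_\ell\to L$. All holonomies of degree $n\geq2$ are defined on a single neighborhood of $\ell$ (Theorem \ref{thm:main}).
\item With a complete connection, \eqref{eq:new} is the stalk of an exact sequence of sheaves on all of $T$. In degrees $n\geq 2$, the sequence \eqref{eq:old} is the direct sum of its stalk at $m$ and of isomorphisms between $\Tor$ groups. In particular $\Hol$ always factors through $\Hol_{AS}$ (Theorem \ref{thm:complete}).
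\item For $n\ge2$, the morphism $\Hol$ in \eqref{eq:new} is determined by the linearization of $\F$ along $L$. Its image is finitely generated, finite for odd $n$, and zero for $n=3$ (Theorem \ref{thm:lin} and Corollary \ref{cor:finite}).
\end{enumerate}

Without a geometric resolution, one can take \eqref{eq:split} as a definition, and \eqref{eq:old} stays exact (Corollary \ref{cor:nores}). One might hope to remove completeness from \eqref{eq:old} too, at all points $m$ close to $\ell$. This is impossible, even for a compact leaf of an analytic foliation (Example \ref{ex:incomplete}).

Section \ref{sec:sheaves} computes the homotopy sheaves and proves \eqref{eq:split}. Its main tool is a lifting lemma, which can be seen as a smooth counterpart of the reduction to finite-dimensional structure groups in \cite{FLG}. Section \ref{sec:hol} applies this to leaves and ends with examples.

\begin{convention}
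We write $\HH|_m=s^{-1}(m)$ and $\HH|_m^Y=s^{-1}(m)\cap t^{-1}(Y)$, with base point the unit $1_m$. The base point of a sphere is $*$. A map $f\colon V\to M$ is \emph{transverse} if it is transverse to all leaves. Statements of \cite{LGR} are numbered as in the arXiv version.
\end{convention}

\section{Homotopy sheaves of a singular foliation}\label{sec:sheaves}

\subsection{Flows and the holonomy groupoid}

Suppose that $X=(X_1,\dots,X_r)$ generates $\F$ on an open set $O$. For $\lambda\in\R^r$, let $e^{\lambda X}$ be the time-one flow of $\lambda X=\sum\lambda_iX_i$. In an expression $e^{\lambda(z)X}(y(z))$, the coefficients are constant during the flow. By involutivity, solving a linear differential equation along the flow gives smooth matrices $R,J$, equal to the identity at $\lambda=0$, such that
\begin{equation}\label{eq:flow}
(e^{\lambda X})^*X_j=\sum_iR_{ij}(\lambda,\cdot)X_i,\qquad
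\partial_{\lambda_j}e^{\lambda X}(y)=\sum_iJ_{ij}(\lambda,y)\,X_i(e^{\lambda X}(y)).
\end{equation}

\begin{lemma}\label{lem:log}
Let $Z$ be a manifold and let $\gamma\colon[0,1]\times Z\to O$ be smooth, with $\partial_\tau\gamma=\sum a^i\,X_i\circ\gamma$ for smooth functions $a^i$. Suppose that $a=0$ on $[0,1]\times Z_0$ for a subset $Z_0\subset Z$. Then near $Z_0$ we have $\gamma(1,z)=e^{\lambda(z)X}(\gamma(0,z))$ with $\lambda$ smooth. At points of $Z_0$, $\lambda=0$ and $d\lambda=\int_0^1d_za\,d\tau$.
\end{lemma}

\begin{proof}
Solve $\partial_\tau\Lambda=J(\Lambda,\gamma(0,z))^{-1}a(\tau,z)$ with $\Lambda(0,z)=0$. The solution is zero on $Z_0$, so it exists up to time one near $Z_0$. By \eqref{eq:flow}, $e^{\Lambda X}(\gamma(0,z))$ solves the same initial value problem as $\gamma$. Take $\lambda=\Lambda(1,\cdot)$. Differentiating the equation in $z$ gives the last formula.
\end{proof}

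The next estimate is a form of the classical period bounding lemma. Its use for singular foliations is due to Debord \cite{Deb}.

\begin{lemma}\label{lem:period}
Let $\gamma\colon[0,1]\to\R^d$ be an integral curve of a vector field $Y$, with $\|DY\|\le\frac13$ along $\gamma$. Then
$\frac12|Y(\gamma(0))|\le|\gamma(1)-\gamma(0)|\le\frac32|Y(\gamma(0))|$.
\end{lemma}

\begin{proof}
Since $\ddot\gamma=DY\,\dot\gamma$, we have $|\dot\gamma(\tau)-\dot\gamma(0)|\le(e^{1/3}-1)|\dot\gamma(0)|\le\frac12|\dot\gamma(0)|$. Integrate.
\end{proof}

A \emph{bi-submersion} \cite{AS} is a manifold $W$ with submersions $s,t\colon W\to M$ such that
$s^{-1}\F=t^{-1}\F=\Gamma(\ker ds)+\Gamma(\ker dt)$.
Every vector field of $\F$ therefore has, locally, a $t$-lift tangent to the $s$-fibers and an $s$-lift tangent to the $t$-fibers. We call \emph{chart} a bi-submersion adapted to the path holonomy atlas. Each chart has a map $\natural\colon W\to\HH$, and the images cover $\HH$. We use the following facts.

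\begin{itemize}
\item[(B1)] \cite[Sections 2 and 3]{AS} Inverses $W^{-1}$ and compositions $W'\circ W=W'\times_{s,t}W$ of charts are charts, and $\natural$ turns these operations into those of $\HH$. One has $\natural(w)=\natural(w')$ if and only if there is a local morphism $(W,w)\to(W',w')$, that is, a smooth map germ commuting with $s$ and $t$. The element $\natural(w)$ is a unit if and only if there is a local section $b$ of $s$ through $w$ with $t\circ b=\id$.
\item[(B2)] \cite[Proposition 2.10 and its proof]{AS} A neighborhood $W_X$ of $\{0\}\times O$ in $\R^r\times O$, with $s(\lambda,y)=y$ and $t(\lambda,y)=e^{\lambda X}(y)$, is a chart, and $\natural(0,y)=1_y$. Every chart has local morphisms to compositions of charts of this type, with arbitrarily small domains $O$.
\item[(B3)] \cite{Deb,AZ13} Over a leaf $L$, the groupoid $\HH$ is a transitive Lie groupoid. Its Lie algebroid $A_L$ has fibers $\F/I_y\F$, where $I_y$ is the ideal of $y$. On each chart, $\natural\colon s^{-1}(y)\to\HH|_y$ is a submersion, depending smoothly on $y\in L$. The differential of $\lambda\mapsto\natural(\lambda,y)$ at $0$ is $\lambda\mapsto[\lambda X]$.
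\end{itemize}

\subsection{Leafwise families}

\subsubsection{The trace of a family}

Let $\Sigma$ be a manifold, possibly with boundary, and let $f\colon V\to M$ be transverse. Fix $v\in V$ and put $m=f(v)$. We write $\Phi_u=\Phi(u,\cdot)$.

\begin{definition}
A smooth map $\Phi$ from an open subset of $\Sigma\times V$ to $M$ is \emph{leafwise} if locally, in coordinates $u_j$ on $\Sigma$,
\begin{equation}\label{eq:leafwise}
\partial_{u_j}\Phi=\sum_ia_j^i\;X_i\circ\Phi
\end{equation}
with $X_i\in\F$ and with functions $a^i_j$ smooth on $\Sigma\times V$.

An \emph{$f$-family} over $\Sigma$ is a germ along $\Sigma\times\{v\}$ of a smooth map to $M$ which is locally of the form $t\circ B$, where $B$ is a smooth map to a chart with $s(B(u,x))=f(x)$. Its \emph{trace} is the map $h_\Phi\colon\Sigma\to\HH|_m$ given by $h_\Phi(u)=\natural(B(u,v))$.
\end{definition}

For $\Sigma=[0,1]$, these notions are close to the description of $\HH$ by paths in \cite{GV}.

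\begin{lemma}\label{lem:trace}
\begin{enumerate}
\item The trace is well defined and smooth, and $h_\Phi(u)$ depends only on the germ of $\Phi_u$ at $v$.
\item Every $f$-family is leafwise, and each $\Phi_u$ is transverse at $v$.
\item If $\Sigma$ is connected, a leafwise germ $\Phi$ along $\Sigma\times\{v\}$ with $\Phi_u=f$ for some $u$ is an $f$-family.
\item For an $f$-family satisfying \eqref{eq:leafwise}, the right logarithmic derivative of $h_\Phi$ sends $\partial_{u_j}$ to $\sum_ia_j^i(u,v)[X_i]$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $b,b'$ be germs of maps from $(V,v)$ to charts $W,W'$, with $sb=sb'=f$ and $tb=tb'$. They define a map $b''$ to $W'^{-1}\circ W$ with $sb''=tb''=f$. We must show that $\natural(b''(v))$ is a unit. Near $b''(v)$, choose vector fields $Y_i$ that are both $s$-related and $t$-related to generators $X_i$. The source and the target of $e^{\xi Y}(b''(x))$ both equal $e^{\xi X}(f(x))$. By transversality, this last expression is a submersion in $(\xi,x)$ at $(0,v)$. Composing with a local section of it, we get a section of $s$ through $b''(v)$ on which $t=s$. Now apply (B1). Smoothness follows from (B3).

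2. The derivatives $\partial_{u_j}B$ lie in $\ker ds$, which is spanned by vector fields in $t^{-1}\F$. This gives \eqref{eq:leafwise}. Since $sB_u$ is transverse, $B_u$ is transverse to $s^{-1}\F=t^{-1}\F$, so $tB_u$ is transverse.

3 and 4. Fix $u_0$ and apply Lemma \ref{lem:log} to $\gamma(\tau,u,x)=\Phi(u_0+\tau(u-u_0),x)$. Near $(u_0,v)$ we get
\begin{equation}\label{eq:radial}
\Phi(u,x)=e^{\lambda(u,x)X}(\Phi(u_0,x)),\qquad\lambda(u_0,x)=0,\qquad\partial_{u_j}\lambda(u_0,x)=a_j(u_0,x).
\end{equation}
Consider the set of $u$ for which the germ $\Phi_u$ can be written $tb$ with $sb=f$. Composition with $W_X$ and $W_X^{-1}$ shows that this set is open and closed. Hence it is all of $\Sigma$, and \eqref{eq:radial} then provides the maps $B$, with values in $W_X\circ W$. Finally $h_\Phi(u)=\natural(\lambda(u,v),\Phi(u_0,v))\,h_\Phi(u_0)$, so item 4 follows from (B3).
\end{proof}

\subsubsection{Lifting traces}

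\begin{flemma}\label{lem:lift}
Let $h\colon\Sigma\to\HH|_m$ be smooth and let $C\subset\Sigma$ be closed. Let $\Phi$ be an $f$-family with trace $h$ over a neighborhood of $C$. Then there is an $f$-family over $\Sigma$ with trace $h$ which agrees with $\Phi$ near $C$.
\end{flemma}

\begin{proof}
Call \emph{lift} an $f$-family with trace $h$ over an open subset of $\Sigma$. Lifts form a sheaf on $\Sigma$. We use the standard fact that a section of a sheaf over a subset of a manifold extends to a neighborhood.

\medskip\noindent\textbf{Lifts exist locally.}
By (B3), $h$ factors locally through a smooth map $\beta$ to the fiber $s^{-1}(m)$ of a chart $W$. Locally $W\cong s^{-1}(m)\times M$, with $s$ the second projection. Take $B(u,x)=(\beta(u),f(x))$.

\medskip\noindent\textbf{Comparing two lifts.}
Fix generators $X$ on $O$ and an open set $D\subset\Sigma$ with $t(h(D))\subset O$. Say that two lifts $\Psi,\Psi'$ are \emph{close on $D$} if $\Psi'=e^{\lambda X}(\Psi)$ for a smooth germ $\lambda$ along $D\times\{v\}$ that vanishes on $D\times\{v\}$. For any such $\lambda$ and any lift $\Psi$, the map $e^{\lambda X}(\Psi)$ is again a lift.

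Closeness is an equivalence relation. For transitivity, concatenate the paths $\tau\mapsto e^{\tau\lambda X}(\Psi)$ and $\tau\mapsto e^{\tau\lambda'X}(\Psi')$, reparametrized to be stationary near their ends, and apply Lemma \ref{lem:log} with $Z_0=D\times\{v\}$. The same lemma shows that closeness does not depend on the generators.

We claim that any two lifts $\Psi=tB$ and $\Psi'=tB'$ are close near any $u_0\in D$. We may use generators $X'$ inducing a basis of $\F/I_{y_0}\F$, where $y_0=t(h(u_0))$. The map $(B',B)$ to $W'\circ W^{-1}$ has source $\Psi$ and target $\Psi'$, and it represents a unit at each point $(u,v)$. Composing it with a local morphism to $W_{X'}$, we get $\Psi'=e^{\lambda X'}(\Psi)$ with $\lambda(u_0,v)=0$ and
\[
\natural\big(\lambda(u,v),t(h(u))\big)=\natural\big(0,t(h(u))\big).
\]
By (B3), the restriction of $\natural$ over the leaf of $y_0$ is a local diffeomorphism at $(0,y_0)$. Thus $\lambda(u,v)=0$ for $u$ near $u_0$.

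\medskip\noindent\textbf{Gluing.}
Let $K$ be a compact subset of an open set $D$ as above, on which a lift $\Psi$ exists. We extend $\Phi$ from $C$ to $C\cup K$. Write $C\cap K=K_1\cup\dots\cup K_k$, where each $K_j$ is compact and has an open neighborhood $D_j\subset D$ on which $\Phi$ and $\Psi$ are defined and close. We construct lifts $\Psi_0=\Psi,\Psi_1,\dots,\Psi_k$ on $D$, all close to $\Psi$, such that $\Psi_j=\Phi$ near $K_1\cup\dots\cup K_j$.

Given $\Psi_{j-1}$, transitivity gives $\Phi=e^{\lambda X}(\Psi_{j-1})$ on $D_j$, with $\lambda=0$ on $D_j\times\{v\}$. Choose $\chi\in C_c^\infty(D_j)$ equal to $1$ near $K_j$, and put
\[
\Psi_j=e^{\chi\lambda X}(\Psi_{j-1}).
\]
Then $\Psi_j=\Phi$ near $K_j$. Let $u\in D_j\cap(K_1\cup\dots\cup K_{j-1})$. For $z$ near $(u,v)$, the point $\Psi_{j-1}(z)=\Phi(z)$ is fixed by $e^{\lambda(z)X}$, and $\lambda(z)$ is small. By Lemma \ref{lem:period}, this point is a zero of $\lambda(z)X$. It is therefore fixed by $e^{\chi\lambda(z)X}$ too, and $\Psi_j=\Phi$ near $(u,v)$. This completes the induction. The lifts $\Psi_k$ and $\Phi$ agree near $C\cap K$, so they glue over $C\cup K$.

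To finish, apply this successively to a countable, locally finite cover of $\Sigma$ by such compact sets.
\end{proof}

\subsubsection{The homotopy sheaves and their stalks}

\begin{definition}
Let $n\ge1$. For $V'\subset V$ open, consider the leafwise maps $\Phi\colon S^n\times V'\to M$ with $\Phi_u=f$ for $u$ near $*$. Identify two of them if they are joined by a leafwise map $([0,1]\times S^n)\times V'\to M$ equal to $f$ for parameters near $[0,1]\times\{*\}$. Concatenation makes these classes a presheaf of groups on $V$. We denote the associated sheaf by $\varpi_n(\F,f)$, and we call $\varpi_n(\F)=\varpi_n(\F,\id_M)$ the \emph{$n$-th homotopy sheaf} of $\F$.
\end{definition}

\begin{proposition}\label{prop:stalk}
For every singular foliation and every $n\geq1$, the trace is an isomorphism
\[
\varpi_n(\F,f)_v\;\cong\;\pi_n(\HH|_{f(v)}).
\]
In particular, precomposition with $f$ is an isomorphism $f^{-1}\varpi_n(\F)\cong\varpi_n(\F,f)$.
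\end{proposition}

\begin{proof}
By Lemma \ref{lem:trace} and compactness, the stalk consists of the $f$-families over $S^n$ equal to $f$ near $*$, modulo $f$-families over $[0,1]\times S^n$ equal to $f$ near $[0,1]\times\{*\}$. The trace respects concatenation. Surjectivity is Lemma \ref{lem:lift} with $C=\{*\}$. For injectivity, take a smooth homotopy between two traces, stationary near its ends and equal to the unit near $[0,1]\times\{*\}$. Lift it with $C=(\{0,1\}\times S^n)\cup([0,1]\times\{*\})$. The last assertion holds because precomposition with $f$ preserves traces.
\end{proof}

Let $\iota\colon T\hookrightarrow M$ be a transverse submanifold of codimension $k$, with induced foliation $\T$ and holonomy groupoid $\HH(\T)$. Near a point of $T$, the foliation $\F$ is a product
\begin{equation}\label{eq:product}
(\R^k,\mathfrak X(\R^k))\times(T,\T),\qquad T=\{0\}\times T;
\end{equation}
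see the proof of \cite[Proposition 1.12]{AS}. A leafwise map for $\T$ is thus leafwise for $\F$, which gives a morphism
$i\colon\varpi_n(\T)\to\varpi_n(\F,\iota)=\varpi_n(\F)|_T$.

\begin{lemma}\label{lem:transversal}
For $m\in T$ there is a diffeomorphism $\kappa$ from $\HH(\T)|_m$ to the component of $1_m$ in $\HH|_m^T$, which takes traces for $\T$ to traces for $\F$. Hence the stalk of $i$ at $m$ is the map $\pi_n(\HH|_m^T)\to\pi_n(\HH|_m)$ induced by inclusion.
\end{lemma}

\begin{proof}
In a product \eqref{eq:product}, generators $X$ of $\T$ extend to generators $(\partial,X)$ of $\F$, and $W_X$ embeds in $W_{(\partial,X)}$. By (B2), every chart of $\T$ therefore maps locally to a chart of $\F$, compatibly with $s$ and $t$. Let $\kappa(\natural(w))$ be the class of the image of $w$. If $\natural(w)=\natural(w')$, there are local sections $b,b'$ of $s$ through $w,w'$ with $tb=tb'$. Item 1 of Lemma \ref{lem:trace}, with $f=\iota$, then shows that $\kappa$ is well defined. It is a groupoid morphism, smooth along leaves, and compatible with traces.

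Suppose that $\kappa(\natural(w))=1_m$, and let $b$ be as above. A local morphism to $W_{(\partial,X)}$ gives $t(b(x))=(\mu(x),e^{\lambda(x)X}(x))$ in $\R^k\times T$, with $\lambda(m)=0$. As $tb$ takes values in $T$, we have $t(b(x))=e^{\lambda(x)X}(x)$. By Lemma \ref{lem:trace} for $\T$, $\natural(w)=1_m$.

Thus, over the $\T$-leaf $S$ of $m$, the map $\kappa$ is an injective morphism of transitive Lie groupoids into the restriction of $\HH$ to $S$. Both have source fibers of dimension $\dim(\F/I_m\F)-k$. So $\kappa$ induces an isomorphism of Lie algebroids. Since $\HH(\T)|_m$ is connected, the claim follows.
\end{proof}

\subsection{Homotopy groups of the universal NQ-manifold}

\subsubsection{Lifting leafwise maps to NQ-morphisms}

In this subsection, $\F$ has a geometric resolution. This is a finite complex of vector bundles
$\cdots\xrightarrow{l_1}E_{-2}\xrightarrow{l_1}E_{-1}\xrightarrow{\rho}TM$
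whose sections resolve $\F$. By \cite{LLS}, it is the linear part of a universal NQ-manifold $\U$, with functions $\Gamma(S^\bullet E^*)$ and differential $Q$.

An NQ-morphism $T[1]\Sigma\times V\to\U$ consists of a base map $\Phi\colon\Sigma\times V\to M$ and of forms $\alpha_k\in\Gamma(\wedge^kT^*\Sigma\otimes\Phi^*E_{-k})$, such that the induced algebra morphism $\alpha^*$ satisfies $d_\Sigma\,\alpha^*=\alpha^*Q$. On $C^\infty(M)$ this reads $d_\Sigma\Phi=\rho\,\alpha_1$, so $\Phi$ is leafwise.

Following \cite{LGR}, $\pi_n(\F,m)$ is the group of homotopy classes of NQ-morphisms $T[1]S^n\to\U$ that are constant at $m$ near $*$. A section of $\pi_n(\F)$ over an open set $V$ is \emph{smooth} if its values are represented by a single NQ-morphism $T[1]S^n\times V\to\U$. By the sheaf of smooth sections we mean the sheaf of sections that are locally of this kind.

Let $L$ be the leaf of $m$. The quotient $E_{-1}|_L\to A_L$ induces morphisms $q\colon\pi_n(\F,m)\to\pi_n(A_L,m)$. The right logarithmic derivative induces morphisms $\pi_n(\HH|_m)\to\pi_n(A_L,m)$. These are bijective for $n\ge2$, and for $n=1$ the morphism is injective with quotient $\HH|_m^m$; see \cite{BZ} and \cite[Example 1.35]{LGR}. By \cite[Proposition 2.18]{LGR}, $q$ is bijective for $n=1$, and for $n\geq2$ the sequence
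\begin{equation}\label{eq:period}
\pi_{n+1}(\F,m)\xrightarrow{q}\pi_{n+1}(A_L,m)\to H^{-n}(\F,m)\to\pi_n(\F,m)\xrightarrow{q}\pi_n(A_L,m)
\end{equation}
is exact. Here $H^{-n}(\F,m)=\Tor_{n-1}(\F,\R_m)$ is the cohomology of $E_\bullet|_m$, and $\R_m=C^\infty(M)/I_m$. The map from $H^{-n}(\F,m)$ to $\pi_n(\F,m)$ is induced by the inclusion in $\U$ of the Lie $\infty$-algebra
\begin{equation}\label{eq:fiber}
\cdots\to E_{-3}|_m\to E_{-2}|_m\to l_1(E_{-2}|_m).
\end{equation}

The complex $E_\bullet$ loses its exactness on restriction to a leaf. The point of using transverse families is that they retain it. In the next two statements, manifolds have no boundary.

\begin{lemma}\label{lem:exact}
If $g\colon Z\to M$ is transverse, then $\cdots\to\Gamma(g^*E_{-2})\to\Gamma(g^*E_{-1})\to\Gamma(g^*TM)$ is exact.
\end{lemma}

\begin{proof}
By partitions of unity, the question is local on $Z$. Suppose first that $g$ is a submersion, locally a projection $\R^k\times O\to O$. A compactly supported cycle of degree $-j$ is a smooth map from $\R^k$ to the Fr\'echet space of cycles in $\Gamma(E_{-j})$. The map $l_1$ is a continuous surjection from $\Gamma(E_{-j-1})$ onto that space. Surjections of Fr\'echet spaces remain surjective after applying $C^\infty(\R^k,-)=C^\infty(\R^k)\widehat\otimes-$, see \cite[Chapters 43, 44 and 50]{Tre}. So the cycle is a boundary.

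In general, choose sections $e_i$ of $E_{-1}$ whose anchors $X_i$ generate $\F$ locally. The map $\tilde g(\xi,z)=e^{\xi X}(g(z))$ is a submersion near $\xi=0$. The flow of $[Q,\sum\xi_i\mathfrak i_{e_i}]$ consists of local NQ-automorphisms \cite[Lemma 1.9]{LGR}. Its linear part at time one is an automorphism of the complex $E_\bullet\to TM$ over $e^{\xi X}$, smooth in $\xi$. It extends any cycle over $g$ to a cycle over $\tilde g$. Take a primitive of the extension and restrict it to $\xi=0$.
\end{proof}

The following argument adapts the proof of universality in \cite{LLS} to families.

\begin{proposition}\label{prop:NQ}
Let $\Omega\subset\Sigma\times V$ be open and let $\Phi\colon\Omega\to M$ be leafwise and transverse. Then $\Phi$ is the base map of an NQ-morphism to $\U$. If such a morphism is given near a closed set $C\subset\Omega$, it can be kept unchanged near $C$.
\end{proposition}

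\begin{proof}
Using a partition of unity, choose forms $\alpha_k$ that equal the given ones near $C$ and satisfy $\rho\,\alpha_1=d_\Sigma\Phi$. The defect $\Delta=d_\Sigma\alpha^*-\alpha^*Q$ is a derivation along $\alpha^*$. It vanishes on $C^\infty(M)$ and satisfies $d_\Sigma\Delta+\Delta Q=0$.

Suppose that $\Delta$ vanishes on functions of degree less than $k$, where $k\geq1$. Its restriction to $\Gamma(E_{-k}^*)$ is then $C^\infty(M)$-linear, so it is given by a section $\delta$ of $\wedge^{k+1}T^*\Sigma\otimes\Phi^*E_{-k}$. If $k\ge2$ and $\xi\in\Gamma(E^*_{-k+1})$, then $Q\xi$ equals $\pm l_1^*\xi$ plus products of functions of degree less than $k$. Hence
\[
0=d_\Sigma\Delta\xi=-\Delta Q\xi=\pm\langle\xi,l_1\delta\rangle .
\]
For $k=1$, the same computation with $\xi\in C^\infty(M)$ gives $\rho\,\delta=0$. By Lemma \ref{lem:exact}, $\delta=l_1\beta$ for some $\beta$. Multiplying $\beta$ by a function equal to $1$ on the support of $\delta$ and to $0$ near $C$, we may assume that $\beta=0$ near $C$. Replacing $\alpha_{k+1}$ by $\alpha_{k+1}\pm\beta$, with the appropriate sign, kills $\delta$ and leaves $\Delta$ unchanged in lower degrees. After finitely many steps, $\Delta=0$.
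\end{proof}

\subsubsection{The splitting theorem}

\begin{theorem}\label{thm:split}
Let $\F$ admit a geometric resolution.
\begin{enumerate}
\item For $n\ge1$, the sheaf $\varpi_n(\F)$ is canonically isomorphic to the sheaf of smooth sections of $\pi_n(\F)$. Evaluation at $m$ is an injective morphism
\[
j_m\colon\pi_n(\HH|_m)=\varpi_n(\F)_m\longrightarrow\pi_n(\F,m).
\]
In particular, two smooth sections that agree at a point agree near that point.
\item For $n\ge2$, the group $H^{-n}(\F,m)$ injects into $\pi_n(\F,m)$, and
\[
\pi_n(\F,m)=j_m\big(\pi_n(\HH|_m)\big)\oplus H^{-n}(\F,m).
\]
For $n=1$, the image of $j_m$ is normal, with quotient $\HH|_m^m$.
\item If $T$ is a transverse submanifold through $m$, the morphism $\pi_n(\T,m)\to\pi_n(\F,m)$ is compatible with $j_m$ and $i$. For $n\geq2$ it restricts to an isomorphism $H^{-n}(\T,m)\to H^{-n}(\F,m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
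Let $f\colon V\to M$ be transverse, and let $\Phi\colon S^n\times V'\to M$ represent a section of $\varpi_n(\F,f)$. By Lemma \ref{lem:trace}, $\Phi$ is transverse. Proposition \ref{prop:NQ} lifts it to an NQ-morphism that is constant in the sphere variable near $*$. Restricting to $x\in V'$ gives an element of $\pi_n(\F,f(x))$.

This element depends only on the class of $\Phi$. Indeed, extend a leafwise homotopy to the parameter space $\R\times S^n$, making it stationary outside a compact subinterval of $(0,1)$. Proposition \ref{prop:NQ} lifts it with prescribed lifts at both ends and with the constant lift near $\R\times\{*\}$. The construction respects concatenation. By Proposition \ref{prop:stalk}, we obtain a morphism $j_m\colon\pi_n(\HH|_m)\to\pi_n(\F,m)$ for $m=f(v)$. It does not depend on $f$, because a family for $\id_M$ and its lift can both be precomposed with $f$.

For $f=\id_M$, we have defined a morphism from $\varpi_n(\F)$ to the sheaf of smooth sections. It is onto, since the base map of an NQ-morphism is leafwise. (Precomposing with a self-map of $S^n$ that collapses a disc around $*$ makes the morphism constant near $*$, uniformly in the parameter.)

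By item 4 of Lemma \ref{lem:trace}, the image of $\alpha_1(\cdot,m)$ in $A_L$ is the right logarithmic derivative of $h_\Phi$. Hence $q\circ j_m$ is the natural morphism $\pi_n(\HH|_m)\to\pi_n(A_L,m)$. That morphism is injective, so $j_m$ is injective, and so is the morphism of sheaves. This proves item 1, and also the case $n=1$ of item 2.

For $n\ge2$, the composition $q\circ j_m$ is bijective. Both maps $q$ in \eqref{eq:period} are therefore split surjections, and item 2 follows.

Finally, $\cdots\to E_{-2}|_T\to\rho^{-1}(TT)$ defines a sub-NQ-manifold of $\U$ which is universal for $\T$ \cite[Lemma 2.8]{LGR}. A lift to it of a leafwise map for $\T$ is also a lift to $\U$ of the corresponding $\iota$-family. Since $j_m$ does not depend on $f$, the first part of item 3 follows. The second part holds because $\T$ and $\F$ have the same Lie $\infty$-algebra \eqref{eq:fiber}.
\end{proof}

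\begin{remark}
The theorem says that all connecting maps in \eqref{eq:period} vanish. This is special to singular foliations. For the string Lie $2$-algebra of a compact simple group $G$, the analogous map $\pi_3(G)\to\R$ is injective \cite{Hen}.
\end{remark}

\section{Higher holonomies of arbitrary leaves}\label{sec:hol}

\subsection{The exact sequence}

\subsubsection{Main theorem}

Let $L$ be any leaf of any singular foliation $\F$. Let $T$ be a slice at $\ell\in L$, that is, a transverse submanifold with $T_\ell T\oplus T_\ell L=T_\ell M$. Put $P=\HH|_\ell$ and $G=\HH|_\ell^\ell$. By (B3), $t\colon P\to L$ is a principal $G$-bundle. By Lemma \ref{lem:transversal}, $\HH(\T)|_\ell$ is the identity component $G^0$.

For $n\ge2$, we represent elements of $\pi_n(L,\ell)$ by smooth maps $\sigma\colon[0,1]\times S^{n-1}\to L$ equal to $\ell$ near $C_0\cup C_1$, where
\[
C_0=(\{0\}\times S^{n-1})\cup([0,1]\times\{*\}),\qquad C_1=\{1\}\times S^{n-1}.
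\]

\begin{definition}
A \emph{transport along $\sigma$} is a leafwise map $\Phi\colon([0,1]\times S^{n-1})\times V\to M$, with $V$ a neighborhood of $\ell$ in $T$, such that
\begin{enumerate}
\item[a)] $\Phi(\cdot,\ell)=\sigma$, and $\Phi_u=\iota$ for $u$ near $C_0$;
\item[b)] the restriction of $\Phi$ to $C_1\times V$, called its \emph{end}, takes values in $T$.
\end{enumerate}
\end{definition}

By \eqref{eq:product}, the end is leafwise for $\T$. It therefore defines an element of $\varpi_{n-1}(\T)_\ell$.

\begin{theorem}\label{thm:main}
Let $L$ be any leaf of any singular foliation.
\begin{enumerate}
\item For $n\ge2$, transports exist along every $\sigma$. The class $\Hol(\sigma)\in\varpi_{n-1}(\T)_\ell$ of the end depends only on the homotopy class of $\sigma$, and $\Hol$ is a group morphism.
\item Put $p_*[\Phi]=[\Phi(\cdot,\ell)]$. The trace identifies the sequence
\[
\cdots\to\varpi_n(\T)_\ell\xrightarrow{i}\varpi_n(\F)_\ell\xrightarrow{p_*}\pi_n(L,\ell)\xrightarrow{\Hol}\varpi_{n-1}(\T)_\ell\to\cdots\to\pi_1(L,\ell)
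\]
with the homotopy sequence of $G\to P\to L$. In particular it is exact, and it continues with $\pi_1(L,\ell)\to\pi_0(G)\to1$.
\item There is a neighborhood $V$ of $\ell$ in $T$, independent of $n\geq 2$, such that $\Hol$ lifts to group morphisms $\pi_n(L,\ell)\to\Gamma(V,\varpi_{n-1}(\T))$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lift $\sigma$ to $h\colon[0,1]\times S^{n-1}\to P$ by parallel transport of $1_\ell$ for a principal connection. Then $h=1_\ell$ near $C_0$, and near $C_1$ we have $h(\tau,u)=h^1(u)$ for a map $h^1\colon S^{n-1}\to G^0$. Apply Lemma \ref{lem:lift} first for $\T$, to lift $h^1$ to a family equal to the identity near $*$. Apply it next for $\F$, with $f=\iota$ and $C=C_0\cup C_1$, prescribing $\iota$ near $C_0$ and that family near $C_1$. The result is a transport.

Conversely, any transport is an $\iota$-family by Lemma \ref{lem:trace}. Its trace lifts $\sigma$ to $P$ and equals $1_\ell$ on $C_0$. So the trace of its end represents $\partial[\sigma]$, where $\partial\colon\pi_n(L,\ell)\to\pi_{n-1}(G)$ is the connecting morphism of $P$. Items 1 and 2 now follow from Proposition \ref{prop:stalk} and Lemma \ref{lem:transversal}, since $\Phi(\cdot,\ell)=t\circ h_\Phi$ and $P$ is connected.

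For item 3, let $K\subset G^0$ be a maximal compact subgroup. The inclusion is a homotopy equivalence. By Lemma \ref{lem:lift}, it is the trace of a family $\Phi$ for $\T$. We can arrange that $\Phi_1=\id$ by prescribing, near $1$, a lift taken in a chart $W_X$. Since $K$ is compact, $\Phi$ is represented by a leafwise map $K\times V\to T$. The formula $[\tau]\mapsto[\Phi\circ(\tau\times\id)]$ defines morphisms $\pi_{n-1}(G)=\pi_{n-1}(K)\to\Gamma(V,\varpi_{n-1}(\T))$, whose germs at $\ell$ invert the trace. Compose them with $\partial$.
\end{proof}

\begin{remark}
When $\F$ has a geometric resolution, Theorem \ref{thm:split} shows that the stalks in this sequence are the groups of germs of smooth sections in the sense of \cite{LGR}. The last morphism $\pi_1(L,\ell)\to\pi_0(G)$ plays the role of the first holonomy: by \cite[Theorems 2.7 and 2.20]{AZ14}, $\pi_0(G)$ embeds in the group of germs of symmetries of $\T$ modulo inner ones.
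\end{remark}

\subsubsection{Complete connections and the pointwise sequence}

Suppose now that $L$ is locally closed and that $p\colon M_L\to L$ has a complete Ehresmann connection whose horizontal vector fields lie in $\F$. We replace $M$ by $M_L$ and take $T=p^{-1}(\ell)$.

\begin{theorem}\label{thm:complete}
\begin{enumerate}
\item Parallel transport defines morphisms $\Hol\colon\pi_n(L,\ell)\to\Gamma(T,\varpi_{n-1}(\T))$ for $n\geq2$. They extend those of Theorem \ref{thm:main} and do not depend on the complete connection. They fit into an exact sequence of sheaves on $T$,
\begin{equation}\label{eq:sheaves}
\cdots\to\varpi_n(\T)\xrightarrow{i}\varpi_n(\F)|_T\xrightarrow{p_*}\pi_n(L,\ell)\xrightarrow{\Hol}\varpi_{n-1}(\T)\to\cdots\to\pi_1(L,\ell),
\end{equation}
in which the groups $\pi_n(L,\ell)$ stand for constant sheaves.
\item If $\F$ has a geometric resolution, these morphisms are the higher holonomies of \cite{LGR}. For every $m\in T$, the sequence \eqref{eq:old}, down to the term $\pi_2(L,\ell)$, is the direct sum of the stalk of \eqref{eq:sheaves} at $m$ and of the isomorphisms $H^{-n}(\T,m)\to H^{-n}(\F,m)$. Moreover,
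\[
\Hol|_m=j_m\circ\Hol_{AS}|_m\qquad\text{for all }n\ge3 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
1. Let $\Phi(\tau,u,x)$ be the parallel transport of $x\in T$ along $\sigma(\cdot,u)$ up to time $\tau$. It satisfies \eqref{eq:leafwise} in the variable $\tau$. Apply item 3 of Lemma \ref{lem:trace} with $\Sigma=[0,1]$ and with the transverse map $S^{n-1}\times T\to M$, $(u,x)\mapsto x$. It shows that $\Phi$ is locally of the form $tB$ with $sB(\tau,u,x)=x$. Thus $\Phi$ is an $\iota$-family over $[0,1]\times S^{n-1}$ at every point of $T$. In particular, it is a transport with $V=T$. Let $\Hol(\sigma)$ be the class of its end, and define $p_*$ on the stalk at $m$ by $[\Psi]\mapsto[p\circ\Psi(\cdot,m)]$.

Let $L'$ be the leaf of $m\in T$. The connection is tangent to $L'$ and complete, so $p\colon L'\to L$ is a fiber bundle. Hence $p\circ t\colon\HH|_m\to L$ is a Serre fibration, with fiber $\HH|_m^T$. The trace of $\Phi$ at $m$ lifts $\sigma$ through this fibration. By Proposition \ref{prop:stalk} and Lemma \ref{lem:transversal}, the stalk of \eqref{eq:sheaves} at $m$ is therefore the homotopy sequence of this fibration. All the claims of item 1 can be checked on stalks, so they follow.

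2. In \cite{LGR}, the holonomy of $\sigma$ is the smooth section defined by the end of an NQ-morphism to $\U$ whose base map is the parallel transport $\Phi$. By construction, the isomorphism of Theorem \ref{thm:split} sends our $\Hol(\sigma)$ to that section. In particular, $\Hol|_m$ takes values in the image of $j_m$.

The map $\pi_n(\T,m)\to\pi_n(\F,m)$ respects both summands, by item 3 of Theorem \ref{thm:split}. The map to $\pi_n(L,\ell)$ kills $H^{-n}(\F,m)$, whose elements have constant base maps. This gives the decomposition. Finally, $\Hol_{AS}|_m=q\circ\Hol|_m$ by \cite[Proposition 2.33]{LGR}, and $j_m\circ q$ is the identity on the image of $j_m$.
\end{proof}

\subsubsection{The pointwise sequence without a geometric resolution}

Both summands of \eqref{eq:split} make sense for any singular foliation, with $\Tor$ computed over the ring $\mathcal O$ of germs at $m$. The second one keeps its main properties.

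\begin{proposition}\label{prop:tor}
For every singular foliation and every $n\ge1$, the space $\Tor_n(\F,\R_m)$ is finite-dimensional. If $T$ is a transverse submanifold through $m$, then $\Tor_n(\T,\R_m)\cong\Tor_n(\F,\R_m)$.
\end{proposition}

\begin{proof}
We work with germs. These groups are Koszul homology groups for coordinates $x$ centered at $m$. Let $I^\infty\subset\mathcal O$ be the ideal of flat germs. Multiplication by $|x|^2$ is bijective on $I^\infty\F$ and is zero on its Koszul homology, so that homology vanishes. The quotient $\F/I^\infty\F$ is finitely generated over the Noetherian ring $\mathcal O/I^\infty=\R[[x]]$. Its Koszul homology is thus finite-dimensional.

Let $u_1,\dots,u_k$ be the coordinates of $\R^k$ in \eqref{eq:product}. By Hadamard's lemma, $\F/(u_1,\dots,u_j)\F$ is the direct sum of a free module and of the product foliation on $\R^{k-j}\times T$. So $u_1,\dots,u_k$ is a regular sequence on $\mathcal O$ and on $\F$, and the last quotient is the sum of $\T$ and a free module. Change of rings gives the isomorphism.
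\end{proof}

For an arbitrary $\F$, \emph{define} $\pi_n(\F,m)$ by \eqref{eq:split} when $n\ge2$, and put $\pi_1(\F,m)=\pi_1(A_{L'},m)$, where $L'$ is the leaf of $m$. By Theorem \ref{thm:split}, this agrees with \cite{LGR} whenever the definition given there applies.

\begin{corollary}\label{cor:nores}
With this definition, \eqref{eq:old} is exact for every singular foliation and every locally closed leaf with a complete connection.
\end{corollary}

\begin{proof}
Down to $\pi_2(L,\ell)$, use item 1 of Theorem \ref{thm:complete}, Proposition \ref{prop:tor} and the inclusion $\varpi_1(\T)_m\subset\pi_1(\T,m)$. The rest is the tail of the exact sequence of Brahic and Zhu \cite[Theorem 1.4]{BZ} for the fibration $A_{L'}\to TL$, as in \cite[Section 2.3.2]{LGR}; no resolution enters it. The two maps out of $\pi_2(L,\ell)$ agree, because the logarithmic derivative of the trace of the parallel transport lifts $\sigma$ to $A_{L'}$.
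\end{proof}

\subsection{The higher holonomies and the linear holonomy}

We return to an arbitrary leaf $L$, of codimension $c$ and with normal bundle $\nu$. The restriction of $\HH$ to $L$ acts on $\nu$ by the linear holonomy of \cite{AZ14}. Let $N$ be the kernel of $G\to GL(\nu_\ell)$, and put $G^\lin=G/N$ and $P^\lin=P/N$. The principal $G^\lin$-bundle $P^\lin\to L$ is the reduction of the frame bundle of $\nu$ swept out by the linearized flows of $\F$. It depends only on the linearization of $\F$ along $L$.

For locally real analytic foliations, the Lie algebra of $N$ is nilpotent \cite{LGR2}. We need information on the group $N$, in the smooth case. The next lemma extends the classical fact, which follows from Bochner's linearization, that a germ of finite order tangent to the identity is trivial.

\begin{lemma}\label{lem:torsion}
The group $N\cap G^0$ is torsion-free.
\end{lemma}

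\begin{proof}
Identify $(T,\ell)$ with $(\R^c,0)$. Choose generators $X$ of $\T$ that induce a basis of $\g=\T/I_0\T\cong\R^r$, and put $\rho_x(w)=(wX)(x)$. All families below are $\id$-families for $\T$ at $0$. By \eqref{eq:flow} and Lemma \ref{lem:trace}, $\lambda\mapsto e^{\lambda X}$ is a family over $\g$ with trace $\exp\colon\g\to G^0$. By (B1), the trace of a composition is the product of the traces.

Let $g\in N\cap G^0$ satisfy $g^k=1$. As $g$ is a product of exponentials, it is the trace of a product $\phi$ of flows $e^{\lambda X}$, and $D\phi(0)=\id$. Write $\g=\g_0\oplus\g_1$, where $\g_0$ and $\g_1$ are the kernel and the image of $\mathrm{Ad}_g-1$. For $a\in\g_0$, put $\phi_a=e^{aX}\circ\phi$. By \eqref{eq:flow}, there is a smooth matrix $R(a,x)$ with
\[
(\phi_a^*(wX))(x)=\rho_x(R(a,x)w),\qquad R(0,0)=\mathrm{Ad}_g^{-1}.
\]
For $(a,x)$ near $(0,0)$, let $\Pi(a,x)$ be the spectral projector of $R(a,x)$ for the eigenvalues outside a small disc around $1$. It is smooth, and its image $F_{a,x}$ equals $\g_1$ at $(0,0)$. On $F_{a,x}$, the map $R(a,x)-1$ has a uniformly bounded inverse.

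\medskip\noindent\textbf{Two estimates.}
Put $\delta=|\phi_a(x)-x|$, and let $\mu$ be the norm of $\rho_x$ on $F_{a,x}$. Below, $c_0$ is a fixed constant, and $\varepsilon$ is as small as we wish for $(a,x)$ close enough to $(0,0)$. We have
\[
|\rho_x((R-1)w)|=\big|D\phi_a(x)^{-1}(wX)(\phi_a(x))-(wX)(x)\big|\le c_0|w|\,\delta+\varepsilon|\rho_x(w)|.
\]
Hence $\mu\le c_0(c_0\delta+\varepsilon\mu)$, and so $\mu\le2c_0^2\delta$.

Next, the differences $d_j=\phi_a^{j+1}(x)-\phi_a^j(x)$ satisfy $|d_{j+1}-d_j|\le\varepsilon|d_j|$ for $j<k$, since $D\phi_a$ is close to the identity. Summing them gives $|\phi_a^k(x)-x|\ge\frac k2\delta$.

\medskip\noindent\textbf{An implicit equation.}
For small $(a,b)\in\g_0\times\g_1$, consider the family
\[
\Theta(a,b,x)=e^{-wX}(\phi_a^k(x)),\qquad w=\Pi(a,x)b .
\]
Its trace is $\exp(-\Pi(a,0)b)\exp(ka)$, because $\exp(a)$ commutes with $g$. This trace equals $1$ at $(0,0)$, so a local morphism to $W_X$ gives $\Theta=e^{\Lambda(a,b,x)X}(x)$ with $\Lambda(0,0,0)=0$. As $\exp\Lambda(a,b,0)$ is the trace, the differential of $\Lambda$ in $(a,b)$ at the origin is $(a,b)\mapsto ka-b$, which is invertible. Solving $\Lambda=0$ by the implicit function theorem, we find smooth maps $a(x)\in\g_0$ and $w(x)\in F_{a(x),x}$, vanishing at $0$, such that
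\[
\phi_{a(x)}^k(x)=e^{w(x)X}(x).
\]

\medskip\noindent\textbf{Conclusion.}
For $a=a(x)$, the two estimates and Lemma \ref{lem:period} give
\[
\tfrac k2\,\delta\le|e^{w(x)X}(x)-x|\le\tfrac32|\rho_x(w(x))|\le3c_0^2\,|w(x)|\,\delta .
\]
Since $w(0)=0$, this forces $\delta=0$ for $x$ near $0$. Thus $\phi(x)=e^{-a(x)X}(x)$ with $a(0)=0$, and the trace $g$ of $\phi$ is $1$.
\end{proof}

\begin{theorem}\label{thm:lin}
For any leaf of any singular foliation, the morphism
\[
\varpi_{n-1}(\T)_\ell\cong\pi_{n-1}(G)\longrightarrow\pi_{n-1}(G^\lin)
\]
is bijective for $n\ge3$ and injective for $n=2$. It carries $\Hol$ to the connecting morphism of $P^\lin\to L$. Moreover, there is a closed connected subgroup $K\subset SO(c)$ with $\varpi_n(\T)_\ell\cong\pi_n(K)$ for all $n\ge1$.
\end{theorem}

\begin{proof}
Every nontrivial compact Lie group has torsion. By Lemma \ref{lem:torsion}, the identity component $N^0$ has no nontrivial compact subgroup, so it is contractible by the Cartan--Iwasawa--Malcev theorem. The first claim follows from the homotopy sequence of $N\to G\to G^\lin$. The second follows from Theorem \ref{thm:main} and the naturality of connecting morphisms. Finally, a maximal compact subgroup $K\subset G^0$ meets $N$ trivially, so it embeds in $GL(\nu_\ell)$. It is connected and preserves an inner product.
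\end{proof}

\begin{corollary}\label{cor:finite}
Let $n\ge2$, and let $\Hol$ be as in Theorem \ref{thm:main}.
\begin{enumerate}
\item A class in $\pi_n(L,\ell)$ extends to a leafwise family of spheres based at all points near $\ell$ if and only if it lifts to $P^\lin$.
\item The image of $\Hol$ is finitely generated. It is finite if $n$ is odd or if $n>1+\frac12c(c-1)$. It is zero if $n=3$, if $c=1$, or if $c=2$ and $n\ge3$.
\end{enumerate}
\end{corollary}

\begin{proof}
Both conditions in item 1 are equivalent to the vanishing of $\Hol$ on the class. For item 2, the group $K$ has finitely generated homotopy groups and $\pi_2(K)=0$. It has the rational homotopy groups of a product of odd spheres of total dimension $\dim K\le\frac12c(c-1)$. If $c=1$ it is trivial, and if $c=2$ it is trivial or a circle.
\end{proof}

\subsection{Examples and sharpness}

\begin{example}[All compact structure groups occur]
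Let $K\subset SO(c)$ be closed and connected, and let $P'\to L$ be a principal $K$-bundle over a connected manifold. The gauge groupoid of $P'$ acts on $P'\times_K\R^c$ and defines a singular foliation for which the zero section is a leaf, with $P^\lin=P'$. The holonomy groupoid is a quotient of the action groupoid \cite{AS}, so the identity of $P'$ factors through a surjection $P'\to P$. Thus $P=P'$, and $\Hol$ is the connecting morphism of $P'$.

Conversely, if a leaf is simply connected, then $G$ is connected and $P$ reduces to a maximal compact subgroup. Hence the higher holonomies of simply connected leaves of codimension $c$, taken as germs, are \emph{exactly} the connecting morphisms of principal bundles with closed connected structure group in $SO(c)$.
\end{example}

\begin{example}[The pointwise sequence needs completeness]\label{ex:incomplete}
Let $L=(S^1\times S^3)\#(S^2\times S^2)$. Its universal cover $\tilde L$ is $\R\times S^3$ with one summand $S^2\times S^2$ for each integer. Let $\theta\colon\tilde L\to\R$ be a real analytic function that increases by $1$ under the generating deck transformation. Foliate $M=L\times(-1,1)$ by the kernel of $dx-x\,d\theta$. Then $L=L\times\{0\}$ is a compact leaf. Every other leaf is the graph $x=x_0e^\theta$ over a component of a set $\{\theta<\theta_0\}\subset\tilde L$.

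Let $p\colon M_L\to L$ be any tubular neighborhood, and let $m\in p^{-1}(\ell)$ be different from $\ell$. The map $p$ is homotopic to the product projection. Since the foliation is regular, $\pi_2(\F|_{M_L},m)$ is $\pi_2$ of the leaf of $m$, and $\pi_1(\T,m)=0$. The map from the former to $\pi_2(L)=H_2(\tilde L)$ factors through some $H_2(\{\theta<\theta_0\})$. It is therefore not onto: in a summand where $\theta>\theta_0$, each of the two spheres has intersection number $\pm1$ with the other, which is disjoint from $\{\theta<\theta_0\}$.

So \eqref{eq:old} fails to be exact at $\pi_2(L,\ell)$, for every tubular neighborhood, every $m\ne\ell$, and any definition of $\Hol|_m$. Theorem \ref{thm:main} still applies to this leaf.
\end{example}

\begin{example}[The linear description is local]
Let $M=S^2\times\R^4$ and $L=S^2\times\{0\}$. Put $S=\{(\eta(x),x):|x|=1\}$, where $\eta$ is the Hopf map. Let $\F$ consist of the vector fields tangent to $S$ whose $\R^4$-component is divisible by $|x|^2$. A horizontal distribution tangent to $S$, and equal to $TS^2$ outside a small neighborhood of $S$, is a complete connection with sections in $\F$.

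Let $\sigma$ generate $\pi_2(L,\ell)$. The foliation is a product near $L$, so $\Hol(\sigma)$ vanishes near $\ell$. At a point $m\in S\cap T$, the map $p_*$ factors through $\pi_2(S^3)=0$, so $\Hol(\sigma)$ is nonzero at $m$ by Theorem \ref{thm:complete}. Thus Theorem \ref{thm:lin} does not extend from germs to the whole fiber $T$.
\end{example}

\end{document}
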